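\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\newtheorem{eg}{Example}[section]

\newcommand{\RT}{\mathfrak{T}}
\newcommand{\OT}{\mathsf{OT}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Rp}{\mathbb{R}_+}
\newcommand{\eps}{\epsilon}
\newcommand{\tU}{\tilde U}
\newcommand{\tV}{\tilde V}
\newcommand{\tQ}{\tilde Q}
\newcommand{\hU}{\widehat U}
\newcommand{\hV}{\widehat V}

\begin{document}

\title{The Region of Tension Is the Oblivious Transfer Cost of Secure Two-Party Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In secure two-party sampling, two parties convert copies of one correlation,
the set up, into copies of another, and neither may learn more about the
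other's output than its own output tells it. Prabhakaran and Prabhakaran
bounded the rate of such a conversion, under vanishing error, by comparing
three-dimensional regions of tension.

We show that the region of tension is an exact cost region. Its coordinates
count three resources: oblivious transfers of $L$-bit strings from Alice to
Bob, such transfers from Bob to Alice, and 1-out-of-$L$ transfers of bits.
For every finite target, the closure of the set of sufficient rate triples
equals its region of tension, with $L$ independent of the number of samples.
For these set ups the tension bound is therefore attained in the limit of
large $L$, whatever the target.

We also strengthen the bound for every set up. At a rate which it forbids,
the sum of the three errors in the security definition is at least
$1-2^{-\Omega(n)}$. Thus the bound holds for every fixed error below $1/3$,
and this threshold is optimal.
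\end{abstract}

\section{Introduction}

Information-theoretically secure computation between two parties consumes
correlated randomness, and a basic question is how much of it a given task
needs. The simplest tasks have no inputs. Alice and Bob hold independent
copies of a {\em set up} $(X,Y)$, may talk as much as they like, and must
output independent copies of a {\em target} $(U,V)$. Both follow the protocol,
but neither should be able to infer from its view anything about the other's
output beyond what its own output implies.

Wolf and Wullschleger~\cite{WW08} bounded the rate of this conversion using
three monotones, and Winkler and Wullschleger~\cite{WiWu10} treated
statistical security. Prabhakaran and Prabhakaran~\cite{PP14} identified the
three monotones as the axis intercepts of one convex set, the {\em region of
tension} $\RT(U;V)$. It consists of all points lying above a triple
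\[
\big(I(V;Q|U),\ I(U;Q|V),\ I(U;V|Q)\big)
\]
for some random variable $Q$. Their main theorem says that sampling at rate
$r$ with vanishing error requires
\begin{equation}\label{eq:bound}
\RT(X;Y)\subseteq r\cdot\RT(U;V).
\end{equation}
Tension has since been applied to oblivious transfer (OT) over
channels~\cite{RP14} and to information complexity~\cite{PPic}, and its
geometry continues to be studied~\cite{MR26,CC26}. In cryptography it has
served to prove impossibility. The matching protocols we know of concern
special targets, chiefly variants of OT~\cite{AC07,WW08,PP14}. One obstacle
to a general protocol is that $Q$ depends on both outputs, so that in general
neither party can be allowed to know it.

We give such a protocol. Each coordinate of tension corresponds to one kind
of OT, and we prove that $\RT(U;V)$ is exactly the region of rates at which
the three kinds must be spent to sample $(U,V)$ (Theorem~\ref{thm:main}).
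The size $L$ of the transfers depends on the target and on the distance to the
boundary of the region, but not on the number of samples. The set ups are
thus ordinary finite i.i.d.\ sources, and \eqref{eq:bound} becomes tight for
them as $L$ grows. For instance, the principal example of~\cite{PP14} is a
pair of string OTs in opposite directions, for which the rate was found when
the target is bit OT. We obtain the limiting rate of this set up for every
target.

We also remove the hypothesis of vanishing error from \eqref{eq:bound}, for
all set ups and all targets (Theorem~\ref{thm:strong}). The closest earlier
result is the strong converse of Tyagi and Watanabe~\cite{TW15}, which covers
two of the axis intercepts when the target is a single string OT. Our proof
follows the change of measure method of Gu and Effros~\cite{GE09} and Tyagi
and Watanabe~\cite{TW20}.

\paragraph*{Outline} Section~\ref{sec:results} gives the definitions, the
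results and two examples. Section~\ref{sec:ach} constructs the protocol.
Section~\ref{sec:conv} proves the converses and can be read independently of
Section~\ref{sec:ach}. Four lemmas are proved in the appendix.

\section{Tension and the Cost Region}\label{sec:results}

\subsection{Definitions}

Set ups and targets have finite alphabets. Logarithms are binary, $H_2$ is
the binary entropy function, $\Delta$ is total variation distance, and
$\mathbf 1=(1,1,1)$. A protocol terminates with probability one. The final
views $A$ and $B$ of Alice and Bob are discrete random variables. Each
contains the party's share of the set up, its random choices and all the
messages. The outputs $\hU$ and $\hV$ are functions of $A$ and $B$,
respectively. We use the security definition of~\cite{PP14}, keeping its
three errors apart.

\begin{definition}
A protocol samples $(U,V)$ with {\em errors} $(\eps_0,\eps_A,\eps_B)$ if there
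are simulated views $\Sigma_A,\Sigma_B$ satisfying the Markov chains
$\Sigma_A-U-V$ and $U-V-\Sigma_B$, such that
\[
\Delta(UV,\hU\hV)\le\eps_0,\qquad
\Delta(\Sigma_AV,A\hV)\le\eps_A,\qquad
\Delta(U\Sigma_B,\hU B)\le\eps_B .
\]
It is {\em $\eps$-secure} if all three errors are at most $\eps$. The
{\em rate} of sampling $(U,V)$ from $(X,Y)$ is the limit, as
$\eps\downarrow0$, of the supremum of $n/n'$ over $\eps$-secure protocols
that sample $(U^n,V^n)$ from $(X^{n'},Y^{n'})$.
\end{definition}

Write $t(U;V|Q)=(I(V;Q|U),I(U;Q|V),I(U;V|Q))$, so that $\RT(U;V)$ is the set of
$s\in\Rp^3$ with $s\ge t(U;V|Q)$ coordinatewise for some $Q$. Besides
\eqref{eq:bound}, we use two groups of facts from~\cite[Section II]{PP14}.
\begin{enumerate}
\item[(T1)] It is enough to consider finite $Q$. The region is closed and
convex and meets each axis. It contains the origin exactly when $(U,V)$ is
{\em perfectly resolvable}, meaning that $U$ and $V$ are independent given a
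common function of each. Such a pair can be sampled without a set up.
\item[(T2)] Let $\Delta(U'V',UV)\le\gamma\le\frac12$ and
$\delta(\gamma)=2H_2(\gamma)+\gamma\log\max\{|\mathcal U|,|\mathcal V|\}$.
Then $\RT(U';V')+\delta(\gamma)\mathbf 1\subseteq\RT(U;V)$ and
$H(V'|U')\le H(V|U)+\delta(\gamma)$.
\end{enumerate}

\begin{definition}
Let $L\ge2$. In $\OT^1_L$, Alice holds two independent uniform $L$-bit
strings, and Bob holds a uniform choice bit and the string it selects.
$\OT^2_L$ is the same with the parties exchanged. In $\OT^3_L$, Alice holds
$L$ independent uniform bits, and Bob holds a uniform index and the bit it
selects.
\end{definition}

For every $L$, the region of tension of $\OT^i_L$ contains the $i$th unit
vector $e_i$. To see this, let $Q$ be Bob's share, Alice's share and a
constant, for $i=1,2,3$ respectively.

\begin{definition}
A triple $c\in\Rp^3$ is {\em achievable} for $(U,V)$ if there is an $L$ such
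that $(U^n,V^n)$ can be $\eps_n$-securely sampled from at most $c_in$ copies
of $\OT^i_L$, $i=1,2,3$, with $\eps_n\to0$ as $n\to\infty$. The {\em cost
region} of $(U,V)$ is the closure of the set of achievable triples.
\end{definition}

\subsection{Main Results}

\begin{theorem}\label{thm:main}
The cost region of every pair $(U,V)$ equals $\RT(U;V)$. More precisely:
\begin{enumerate}
\item[(a)] Let $t\in\RT(U;V)$. Every $c$ with $c_i>t_i$ for $i=1,2,3$ is
achievable, with $\eps_n\le2^{-n^{1/3}}$ for large $n$. If $t_3=0$, one may
also take $c_i=0$ in any coordinates where $t_i=0$.
\item[(b)] Let $c\in\Rp^3\setminus\RT(U;V)$. There is $\kappa>0$ such that,
for all large $n$ and all $L$, every protocol that samples $(U^n,V^n)$ from at
most $c_in$ copies of $\OT^i_L$, $i=1,2,3$, has
$\eps_0+\eps_A+\eps_B\ge1-2^{-\kappa n}$.
\end{enumerate}
\end{theorem}

In part (b), $L$ may grow with $n$ arbitrarily fast. The next theorem applies
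to every set up.

\begin{theorem}\label{thm:strong}
Let $r>0$ and suppose that $\RT(X;Y)\not\subseteq r\cdot\RT(U;V)$. There is
$\kappa>0$ such that, for all large $n$ and all $n'\le n/r$, every protocol
that samples $(U^n,V^n)$ from $(X^{n'},Y^{n'})$ has
\[
\eps_0+\eps_A+\eps_B\ge1-2^{-\kappa n}.
\]
\end{theorem}

\paragraph*{Remark} So \eqref{eq:bound} holds, as $n\to\infty$, for
$\eps$-secure protocols with any fixed $\eps<1/3$. The threshold cannot be
raised, because any errors with $\eps_0+\eps_A+\eps_B=1$ are attainable
without a set up. If the parties output independent samples of the two
marginals, the errors are at most $(1,0,0)$. If Alice samples both outputs and
sends Bob his, they are at most $(0,1,0)$, and symmetrically one gets
$(0,0,1)$. A public random choice among the three protocols gives every convex
combination.

Theorem~\ref{thm:main} has two consequences for the bound \eqref{eq:bound}.
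In both, $(U,V)$ is not perfectly resolvable.

\begin{corollary}\label{cor:tight}
Let $m\ne0$ be a triple of nonnegative integers with $m_3=0$ or $m_1m_2>0$.
Let $(X_L,Y_L)$ consist of $m_i$ independent copies of $\OT^i_L$, $i=1,2,3$.
As $L\to\infty$, the rate of sampling $(U,V)$ from $(X_L,Y_L)$ and the upper
bound on it given by \eqref{eq:bound} both converge to
\[
r^*=\max\{r>0: m\in r\cdot\RT(U;V)\}.
\]
\end{corollary}
\begin{IEEEproof}
By (T1) the maximum exists. Since $m\in\RT(X_L;Y_L)$, every $r$ satisfying
\eqref{eq:bound} is at most $r^*$. For $r<r^*$, apply
Theorem~\ref{thm:main}(a) with $t=m/r^*$ and $c=m/r$. It shows that the rate
is at least $r$ for some $L$, and hence for all larger $L$.
\end{IEEEproof}

\begin{corollary}\label{cor:extremal}
Let $\mathcal M$ assign to each pair a closed, upward closed subset of
$\Rp^3$. Suppose that it adds, as a Minkowski sum, over independent pairs, and
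that \eqref{eq:bound} holds with $\mathcal M$ in place of $\RT$. If
$e_i\in\mathcal M(\OT^i_L)$ for all $i$ and $L$, then
$\RT(U;V)\subseteq\mathcal M(U;V)$.
\end{corollary}
\begin{IEEEproof}
Let $t\in\RT(U;V)$, and let $m/r$ exceed $t$ in every coordinate, with $m$
integral. For large $L$ the rate from $(X_L,Y_L)$ is finite and at least $r$,
and $m\in\mathcal M(X_L;Y_L)$. Hence $m/r\in\mathcal M(U;V)$. Let $m/r$ tend
to $t$.
\end{IEEEproof}

Thus tension is the smallest of the robust monotone regions of~\cite{PP14}
that assign unit cost to the three transfers.

\subsection{Two Examples}

\begin{eg}
{\em String OT in one direction.} For $m=(1,0,0)$, the limiting rate is the
reciprocal of the first axis intercept of $\RT(U;V)$. This intercept is the
monotone $H(V\searrow U|U)$ of~\cite{WW08}; see~\cite[Theorem 2.2]{PP14}. That
monotone is therefore the exact number of long string OTs from Alice to Bob
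needed per sample.
\end{eg}

\begin{eg}
{\em String OTs in both directions.} Let $m=(1,1,0)$, and suppose that $(U,V)$
and $(V,U)$ have the same distribution. The minimum of $t_1+t_2$ over
$(t_1,t_2,0)\in\RT(U;V)$ is $C_{\sf Wyner}(U;V)-I(U;V)$, where $C_{\sf Wyner}$
is Wyner's common information~\cite{PP14}. Symmetry and convexity give
\[
r^*=\frac{2}{C_{\sf Wyner}(U;V)-I(U;V)} .
\]
For uniform bits which differ with probability $p\in(0,\frac12)$, Wyner's
formula~\cite{Wyner75} yields $r^*=1/(H_2(p)-H_2(p_1))$, where
$p_1=(1-\sqrt{1-2p})/2$. At $p=0.4$ this is about $8.3$. Using the two
directions separately gives only $2/H_2(p)\approx2.06$.
\end{eg}

\section{Secure Sampling at Every Point of the Region of Tension}
\label{sec:ach}

For finite $(U,Q,V)$ with p.m.f.\ $p$, define
\[
K(U;V|Q)=\max_{u,q,v:\ p(u,q,v)>0}\frac{p(u,v|q)}{p(u|q)\,p(v|q)} .
\]
This is at least 1, with equality exactly when $I(U;V|Q)=0$. Most of the
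section is devoted to the following statement, which has the right first two
coordinates. The third is corrected in Section~\ref{sec:finish}.

\begin{prop}\label{prop:ach}
Let $\theta=1/K(U;V|Q)$. Every $c$ with
\[
c_1>I(V;Q|U),\qquad c_2>I(U;Q|V),\qquad c_3>H_2(\theta)/\theta
\]
is achievable, with $\eps_n=2^{-\Omega(n^{0.34})}$. If $\theta=1$, one may
also take $c_i=0$ in any coordinates where the right-hand side is zero.
\end{prop}

We first describe a perfectly secure experiment that uses randomness hidden
from both parties. Carrying it out directly would take far too many OTs.
However, the hidden randomness has small mutual information with the variables
that matter for security. We can then let one party's share of it be a random
word of a low-rate linear code, and spend one OT per dimension of the code.
A sparse generator matrix keeps $L$ bounded.

\subsection{A Single Trial}

Assume that every letter of $\mathcal U,\mathcal Q,\mathcal V$ has positive
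probability, and fix an integer $M$. Put $n_q=\lceil Mp(q)\rceil$ and
$m_u=\lceil Mp(u)\rceil+|\mathcal Q|$. Define a set of {\em tickets} and a set
of {\em slots} by
\[
\mathcal J=\{(q,j):1\le j\le n_q\},\qquad
\mathcal L=\{(u,i):1\le i\le m_u\}.
\]
Note that $|\mathcal L|=M+O(1)$ as $M\to\infty$. The hidden randomness consists
of three independent random maps: an {\em injection}
$S_1:\mathcal J\to\mathcal L$, a map $S_2:\mathcal V\to\mathcal J$, and a map
$S_3:\mathcal U\times\mathcal Q\times\mathcal V\to\{0,1\}$. They satisfy
\begin{gather*}
\Pr[S_1(q,j)=(u,i)]=\frac{p(u|q)}{m_u},\qquad
\Pr[S_2(v)=(q,j)]=\frac{p(q|v)}{n_q},\\
\Pr[S_3(u,q,v)=1]=\frac{\theta\,p(u,v|q)}{p(u|q)\,p(v|q)},
\end{gather*}
with $0/0=0$. To see that $S_1$ exists, consider the
$\mathcal J\times\mathcal L$ matrix with entries $p(u|q)/m_u$. Its rows sum to
1, and column $(u,i)$ sums to at most $(Mp(u)+|\mathcal Q|)/m_u\le1$. Adding
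rows to make it doubly stochastic and applying Birkhoff's theorem shows that
it is a convex combination of injections.

A {\em trial} runs as follows.
\begin{enumerate}
\item Alice draws a uniform permutation $\pi$ of $\mathcal L$. Bob draws
$\tV\sim p_V$.
\item Bob is given the injection $\lambda=\pi\circ S_1$.
\item Let $J=S_2(\tV)$. Alice is given $\lambda(J)$, and applies $\pi^{-1}$ to
obtain the slot $\Lambda=S_1(J)$.
\item Let $\tQ$ and $\tU$ be the first components of $J$ and $\Lambda$. Both
parties are given $E=S_3(\tU,\tQ,\tV)$. The trial is {\em accepted} if $E=1$.
\end{enumerate}
The permuted labels act as in a garbled table~\cite{Yao86}, and the last step
is rejection sampling, as used for channel simulation in~\cite{HJMR10}.
Neither party is given $J$. Each of $\pi$ and $\lambda$, taken alone, is
uniform and independent of $(S_1,S_2,S_3,\tV)$. From the definitions,
\begin{align}
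\Pr[\Lambda=(u,i),\,J=(q,j),\,\tV=v]
 &=\frac{p(q)\,p(u|q)\,p(v|q)}{m_un_q},\label{eq:law1}\\
\Pr[\Lambda=(u,i),\,J=(q,j),\,\tV=v,\,E=1]
 &=\frac{\theta\,p(u,q,v)}{m_un_q}.\label{eq:law2}
\end{align}
So $\Pr[E=1]=\theta$. Given $E=1$, the triple $(\tU,\tQ,\tV)$ has p.m.f.\ $p$,
and the index $i$ is uniform given this triple. Summing over $v$, or over
$(u,i)$, shows that $E$ is independent of $(\tU,\tQ)$ and also independent of
$(\tQ,\tV)$.

Let $O_1=\tV$ and $O_2=\tU$ if $E=1$, and let $O_1=O_2=\bot$ otherwise. Put
\[
W_1=(\Lambda,O_1),\qquad W_2=(\tV,O_2).
\]
Apart from $\pi$, the variable $W_1$ records what Alice sees, together with
Bob's output. The variable $W_2$ does the same for Bob, apart from $\lambda$.

\begin{lemma}\label{lem:trial}
We have
\[
I(S_1;W_1)\le\theta I(V;Q|U)+\log\frac{|\mathcal L|}{M},\qquad
I(S_2;W_2)=\theta I(U;Q|V).
\]
\end{lemma}
\begin{IEEEproof}
Since $S_1$ is injective, $\Lambda$ and $J$ determine each other given $S_1$.
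The ticket $J$ is independent of $S_1$, and each of its values has probability
$p(q)/n_q\le1/M$. Given $(S_1,J)$, we have $\tV\sim p(\cdot|\tQ)$, so the
distribution of $O_1$ depends only on $(\tU,\tQ)$. Therefore
\[
H(W_1|S_1)=H(J)+H(O_1|S_1,J)\ge\log M+H(O_1|\tU,\tQ).
\]
Also $H(W_1)\le\log|\mathcal L|+H(O_1|\tU)$. The first claim follows because
\[
I(O_1;\tQ|\tU)=I(E;\tQ|\tU)+\theta I(\tV;\tQ|\tU,E=1)=\theta I(V;Q|U).
\]
Next, $\tV$ is independent of $S_2$. Given $(S_2,\tV)$, we have
$\tU\sim p(\cdot|\tQ)$, so the distribution of $O_2$ depends only on
$(\tQ,\tV)$. Hence
$I(S_2;W_2)=I(S_2;O_2|\tV)=I(\tQ;O_2|\tV)=\theta I(U;Q|V)$.
\end{IEEEproof}

\subsection{Tools for Running Many Trials}

We use the following standard facts about perfect security against
honest-but-curious parties.
\begin{enumerate}
\item[(P1)] A copy of $\OT^i_L$ implements the same transfer on chosen
inputs~\cite{Beaver95}. In particular, it implements a 1-out-of-2 bit OT. One
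copy of $\OT^3_L$ lets the parties reveal any Boolean function of their two
inputs, and nothing else, if Bob's input has at most $L$ possible values.
\item[(P2)] A Boolean circuit of size $s$ can be evaluated on XOR-shared inputs,
giving fresh random XOR-shares of its outputs, with $O(s)$ bit OTs. A secure
subprotocol may be replaced in the analysis by the functionality it
implements~\cite{GMW87,Goldreich04}.
\end{enumerate}

We need three further lemmas, proved in the appendix. The first is a sparse
linear version of Wyner's soft covering lemma~\cite{Wyner75}. Its proof
combines the Fourier argument of Dodis and Smith~\cite{DS05} with Gallager's
codes~\cite{Gallager63}.

\begin{lemma}\label{lem:mask}
Let $(R,W)$ be finite random variables with $R$ uniform on $\F_2^h$, $h\ge1$,
and let $\rho>I(R;W)$. There are $d$ and $\kappa>0$ such that, for all large
$N$, some binary matrix $G$ with $Nh$ rows, at most $\rho N$ columns and at
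most $d$ ones per column satisfies
\[
\Delta\big((R^N\oplus Gx,\,W^N),\ (D,\,W^N)\big)\le2^{-\kappa N}.
\]
Here $(R^N,W^N)$ is i.i.d., and $x$ and $D$ are uniform and independent of it.
\end{lemma}

The second lemma combines the usual reduction of table look-up to string
OT~\cite{BCR86,NP99} with linearly related keys.

\begin{lemma}\label{lem:lookup}
Let $G$ be a binary matrix with $m$ columns and at most $d$ ones per column,
whose rows are divided into $N$ groups of size $h$. Alice holds tables
$f_1,\dots,f_N:\F_2^h\to\F_2^w$ and Bob holds $x\in\F_2^m$. Let
$z_1,\dots,z_N\in\F_2^h$ be the groups of $Gx$. If $L\ge d2^hw$, then $m$
copies of $\OT^1_L$ suffice to give Bob $f_1(z_1),\dots,f_N(z_N)$ with perfect
security.
\end{lemma}

The third lemma deals with the fact that the probabilities defining the $S_i$
are arbitrary real numbers. Rounding them to a fixed precision would cause an
error that accumulates over the trials. Call a random bit {\em balanced} if
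each of its values has probability at least $1/4$.

\begin{lemma}\label{lem:coins}
\begin{enumerate}
\item[(a)] For every finite random variable $S$ there is an integer
$\sigma\ge1$ such that, for every $\ell$, $3^\ell$ independent copies of $S$
can be written as a function of $\sigma2^\ell$ balanced bits and finitely many
uniform bits, all independent.
\item[(b)] There is an absolute constant $C$ such that, for large $N$, $N$
independent copies of any balanced bit can be generated from uniform bits, to
within total variation distance $2^{-N^{0.34}}$, by a circuit of size at most
$CN$.
\end{enumerate}
\end{lemma}

For comparison, the batch sampler of Champion, shelat and Ullman~\cite{CSU19}
uses $O(\log\log(N/\eps))$ gates per bit for total error $\eps$. We need a
constant in order to obtain a positive rate.

\subsection{Proof of Proposition~\ref{prop:ach}}

\paragraph*{Parameters} Fix $\gamma>0$ and integers $M$ and $\ell$. A
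{\em batch} consists of $g=3^\ell$ independent trials. By
Lemma~\ref{lem:coins}(a), the hidden randomness of a batch can be written as
\[
S_i^g=\phi_i(R_i,\Omega_i),\qquad i=1,2,3.
\]
Here $R_i$ is a uniform binary string, $\Omega_i$ consists of $\sigma2^\ell$
balanced bits, and all these bits are independent. The constant $\sigma$
depends on $M$ but not on $\ell$. For $i=1,2$, data processing gives
\[
I(R_i;W_i^g)\le I(S_i^g;W_i^g)=gI(S_i;W_i).
\]
To produce $n$ samples we run $N=\lceil(1+\gamma)n/(\theta g)\rceil$ batches.
For $i=1,2$, let $G_i$ be the matrix of Lemma~\ref{lem:mask} for the pair
$(R_i,W_i^g)$ and $\rho_i=gI(S_i;W_i)+1$.

\paragraph*{The protocol}
\begin{enumerate}
\item Using (P2) and Lemma~\ref{lem:coins}(b), the parties generate random
XOR-shares of $\Omega_1^N,\Omega_2^N,\Omega_3^N$. They use one circuit for
each of the $3\sigma2^\ell$ bit positions, with privately drawn uniform shares
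as its inputs.
\item Bob draws uniform strings $x_1,D_2$, and Alice draws uniform strings
$x_2,D_1$. These define
\[
R_1^N=D_1\oplus G_1x_1,\qquad R_2^N=D_2\oplus G_2x_2 .
\]
Each party also draws a uniform share of $R_3^N$. Each now holds an XOR-share
of every $(R_i,\Omega_i)$. For each trial, Alice draws $\pi$ and Bob draws
$\tV$.
\item For each batch, Alice tabulates the $g$ injections $\pi\circ S_1$ as a
function of Bob's share of $(R_1,\Omega_1)$. Bob retrieves the correct entries
by Lemma~\ref{lem:lookup}. His input is $x_1$ followed by his share of
$\Omega_1^N$. The matrix is block diagonal, with blocks $G_1$ and an identity
matrix, and its rows are grouped by batch.
\item For each batch, Bob tabulates the $g$ labels $\lambda(S_2(\tV))$ as a
function of Alice's share of $(R_2,\Omega_2)$. Alice retrieves the correct
entries in the same way, using $G_2$ and $\OT^2_L$.
\item The acceptance bits $E^g$ of a batch are a function of the shares and
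the values $\tV$ of that batch. Fix a prefix code for $E^g$ of expected length
at most $gH_2(\theta)+1$. For each batch the parties reveal the codeword bit by
bit, using one $\OT^3_L$ per bit.
\item The parties output $\tU$ and $\tV$ from the first $n$ accepted trials.
\end{enumerate}
They give up and output fixed sequences if step 5 calls for more than
$N(gH_2(\theta)+2)$ transfers, or if fewer than $n$ trials are accepted.

\paragraph*{Cost} The table sizes, the column weights and the input sizes in
step 5 do not depend on $N$. Hence one value of $L$ works for all $n$. Steps 3
and 4 use at most $N(\rho_i+\sigma2^\ell)$ copies of $\OT^i_L$, for $i=1$ and
$i=2$ respectively. Step 1 uses $O(\sigma2^\ell N)$ bit OTs, with an absolute
implied constant. We take these from any kind with $c_i>0$. As $n\to\infty$,
the numbers of transfers per sample are thus at most
\[
\frac{1+\gamma}{\theta}\Big[\big(I(S_1;W_1),\ I(S_2;W_2),\ H_2(\theta)\big)
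 +O\big(\sigma(2/3)^\ell\big)\mathbf 1\Big].
\]
By Lemma~\ref{lem:trial}, this is strictly below $c$ if we choose $\gamma$
small, then $M$ large, and then $\ell$ large.

\paragraph*{Security} Replace the subprotocols by their functionalities, and
give the $\Omega_i^N$ their exact distributions. The second change costs
$O(2^{-N^{0.34}})$ in total variation. Because $D_1$ and $D_2$ are uniform,
the strings $x_1,x_2,R_1^N,R_2^N,R_3^N$ are uniform and mutually independent.
So the $gN$ trials are independent and have exactly the distribution described
above. By Hoeffding's inequality, the parties give up with probability
$2^{-\Omega(N)}$. At this further cost we remove the limit in step 5.
Correctness now follows from \eqref{eq:law2}.

Alice's view is equivalent to the following three items:
\begin{enumerate}
\item[(i)] $x_2$, her shares of $R_3^N$ and of the $\Omega_i^N$, and her
permutations;
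\item[(ii)] the string $D_1=R_1^N\oplus G_1x_1$;
\item[(iii)] the pair $(\Lambda,E)$ of every trial.
\end{enumerate}
Item (i) is uniform and independent of the tuple consisting of $x_1$, all the
$R_i^N$ and $\Omega_i^N$, and all the values $\tV$. That tuple determines
$D_1$ and $W_1^{gN}$. Item (iii) and Bob's output are functions of
$W_1^{gN}$. By Lemma~\ref{lem:mask}, replacing $D_1$ by an independent uniform
string therefore changes the joint distribution of Alice's view and Bob's
output by at most $2^{-\kappa N}$.

The simulator is given $U^n$. It draws (i) and (ii) uniformly, and draws (iii)
by running independent trials. For $j\le n$, it then replaces the slot of the
$j$th accepted trial by $(U_j,i)$, with $i$ uniform in $\{1,\dots,m_{U_j}\}$.
Condition on any pattern of acceptance bits containing at least $n$ ones. The
trials remain independent, so by \eqref{eq:law2} the simulated item (iii)
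together with $V^n$ has the same distribution as the real item (iii) together
with Bob's output. This bounds $\eps_A$.

Bob's view is equivalent to
\begin{enumerate}
\item[(i$'$)] $x_1$, his shares of $R_3^N$ and of the $\Omega_i^N$, and the
injections $\lambda$;
\item[(ii$'$)] the string $D_2=R_2^N\oplus G_2x_2$;
\item[(iii$'$)] the pair $(\tV,E)$ of every trial.
\end{enumerate}
Since Alice's permutations are uniform, item (i$'$) is uniform and independent
of the tuple consisting of $x_2$, all the $R_i^N$ and $\Omega_i^N$, and all
the values $\tV$. The same argument, with $W_2$ and $G_2$, bounds $\eps_B$.
Here the simulator inserts $V_j$ in place of $\tV$. All three errors are
$2^{-\Omega(n^{0.34})}$.

\paragraph*{The case $\theta=1$} Every trial is accepted, so we omit $S_3$ and
step 5, and no $\OT^3_L$ is needed. Suppose that also $I(U;Q|V)=0$. By
Lemma~\ref{lem:trial}, $S_2$ is then independent of $W_2$. We let Bob draw
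$S_2$ himself and send $\lambda(S_2(\tV))$ in the clear, so no $\OT^2_L$ is
needed. In his view the maps $S_2$ take the place of $D_2$, and the simulator
draws them independently. The analysis for Alice is unchanged. The case
$I(V;Q|U)=0$ follows by exchanging the parties. If both quantities vanish, no
set up is needed, by (T1). \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:main}(a)}\label{sec:finish}

It remains to replace the worst-case quantity $\log K(U;V|Q)$ by $I(U;V|Q)$.
We pass to blocks and let the auxiliary variable record atypical blocks in
full, so that the target distribution is unchanged. The following lemma is
proved in the appendix.

\begin{lemma}\label{lem:flat}
For every finite $(U,Q,V)$ there are finite random variables $Q_k$, jointly
distributed with $(U^k,V^k)$, such that
\begin{align*}
I(V^k;Q_k|U^k)&\le kI(V;Q|U)+o(k),\\
I(U^k;Q_k|V^k)&\le kI(U;Q|V)+o(k),\\
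\log K(U^k;V^k|Q_k)&\le kI(U;V|Q)+o(k).
\end{align*}
\end{lemma}

Given $t\in\RT(U;V)$, choose a finite $Q$ with $t(U;V|Q)\le t$. If $t_3=0$,
then $\theta=1$ and Proposition~\ref{prop:ach} gives the whole claim.
Otherwise, note that $H_2(\theta)/\theta\le\log(1/\theta)+\log e$. Applying
Proposition~\ref{prop:ach} to $(U^k,Q_k,V^k)$ shows that $kt+o(k)\mathbf 1$ is
achievable for $(U^k,V^k)$. Fix $k$ so large that this is strictly below $kc$.
Sample $\lceil n/k\rceil$ blocks and discard the surplus. \hfill$\blacksquare$

\section{Upper Bounds on the Rate with Non-Vanishing Error}\label{sec:conv}

For a set up $(X,Y)$ and a finite $Q$ jointly distributed with it, define the
random variables
\[
\imath_1=\log\frac{p(Q|X,Y)}{p(Q|X)},\qquad
\imath_2=\log\frac{p(Q|X,Y)}{p(Q|Y)},\qquad
\imath_3=\log\frac{p(X,Y|Q)}{p(X|Q)\,p(Y|Q)}.
\]
Their expectations form the triple $t(X;Y|Q)$. Both converses follow from one
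inequality, whose constants do not depend on the set up.

\begin{prop}\label{prop:conv}
Let $s\in\Rp^3\setminus\RT(U;V)$. There are $\kappa>0$ and $n_0$, depending
only on $s$ and $p_{UV}$, with the following property. For $n\ge n_0$, every
finite $(X,Y,Q)$ and every protocol that samples $(U^n,V^n)$ from one copy of
$(X,Y)$,
\[
\eps_0+\eps_A+\eps_B+\Pr[\imath_j>ns_j\text{ for some }j]\ge1-2^{-\kappa n}.
\]
\end{prop}
\begin{IEEEproof}
Since $\RT(U;V)$ is closed, we can fix $\gamma\in(0,\frac12)$ with
\begin{equation}\label{eq:outside}
s+(3\gamma+2\delta(\gamma))\mathbf 1\notin\RT(U;V).
\end{equation}
Generate $Q$ from $(X,Y)$ independently of the parties' random choices. Let
$F$ be the transcript, let $Z=(Q,F)$, and let $P$ be the distribution of
$(A,B,Z)$. Let $\mathcal E$ be the event that all of the following hold:
\begin{enumerate}
\item[(E1)] the joint type of $(\hU,\hV)$ is within $\gamma$ of $p_{UV}$ in
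total variation;
\item[(E2)] $P(\hV|A)\le2^{-n(H(V|U)-\gamma)}$;
\item[(E3)] $P(\hU|B)\le2^{-n(H(U|V)-\gamma)}$;
\item[(E4)] $\imath_j\le ns_j$ for $j=1,2,3$.
\end{enumerate}
Condition (E1) fails with probability at most $\eps_0+2^{-\Omega(n)}$.
Condition (E2) fails when $\hV$ lies in a list $\mathcal D(A)$ of at most
$2^{n(H(V|U)-\gamma)}$ sequences. Let the list be empty for views of
probability zero. By the Markov chain $\Sigma_A-U^n-V^n$,
\[
\Pr[V^n\in\mathcal D(\Sigma_A)]
\le\Pr\big[p(V^n|U^n)>2^{-n(H(V|U)-\gamma/2)}\big]+2^{-n\gamma/2}
=2^{-\Omega(n)}.
\]
So (E2) fails with probability at most $\eps_A+2^{-\Omega(n)}$. Likewise, (E3)
fails with probability at most $\eps_B+2^{-\Omega(n)}$. The implied constants
depend only on $\gamma$ and $p_{UV}$. It is therefore enough to show that
$P(\mathcal E)<2^{-\gamma n}$.

Suppose not, and let $\tilde P=P(\cdot|\mathcal E)$. Then
$D(\tilde P\|P)\le\gamma n$. By the chain rule, the same bound holds for the
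conditional divergence of any function of $(A,B,Z)$ given any other. Below, a
tilde marks quantities computed under $\tilde P$.

The view $A$ contains $X$ and $F$, and $P(Q|A,B)=p(Q|X,Y)$. Hence, by (E4),
\[
\tilde I(B;Z|A)=\tilde I(B;Q|A)
\le\tilde{\mathbb E}\log\frac{\tilde P(Q|A,B)}{p(Q|X)}
=\tilde{\mathbb E}\,\imath_1
 +\tilde{\mathbb E}\log\frac{\tilde P(Q|A,B)}{P(Q|A,B)}
\le n(s_1+\gamma).
\]
By (E2),
\[
\tilde H(\hV|A)=\tilde{\mathbb E}\log\frac1{P(\hV|A)}
 -\tilde{\mathbb E}\log\frac{\tilde P(\hV|A)}{P(\hV|A)}
\ge n(H(V|U)-2\gamma).
\]
Since the outputs are functions of the views, these give
\begin{equation}\label{eq:c1}
\tilde H(\hV|\hU,Z)\ge\tilde H(\hV|A,Z)
\ge\tilde H(\hV|A)-\tilde I(B;Z|A)\ge n(H(V|U)-s_1-3\gamma).
\end{equation}
Symmetrically,
\begin{equation}\label{eq:c2}
\tilde H(\hU|\hV,Z)\ge n(H(U|V)-s_2-3\gamma).
\end{equation}

For the third coordinate, consider views $a,b$ that contain $x,y$,
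respectively, and the transcript $f$. Then
$P(a,b,q,f)=p(x,y,q)\,\alpha(a)\,\beta(b)$, where $\alpha$ and $\beta$ are the
products of the probabilities of each party's own random steps. Let $P^\circ$
be obtained by replacing $p(x,y,q)$ with $p(q)p(x|q)p(y|q)$. It describes the
terminating executions of the protocol on the modified set up, so its total
mass is at most 1. For each value of $Z$ it is a product measure in $(a,b)$.
Consequently
\begin{equation}\label{eq:c3}
\tilde I(\hU;\hV|Z)\le\tilde I(A;B|Z)
\le\tilde{\mathbb E}\log\frac{\tilde P}{P^\circ}
=D(\tilde P\|P)+\tilde{\mathbb E}\,\imath_3\le n(s_3+\gamma).
\end{equation}

Now take $(\hU,\hV,Z)$ under $\tilde P$, and an independent $T$ uniform on
$\{1,\dots,n\}$. Put
\[
U'=\hU_T,\qquad V'=\hV_T,\qquad Q'=(T,Z,\hU^{T-1},\hV^{T-1}).
\]
The chain rule gives, with no independence assumption,
\[
\tilde H(\hV|\hU,Z)\le nH(V'|U',Q'),\quad
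\tilde H(\hU|\hV,Z)\le nH(U'|V',Q'),\quad
\tilde I(\hU;\hV|Z)\ge nI(U';V'|Q').
\]
By (E1), $\Delta(U'V',UV)\le\gamma$. Combining \eqref{eq:c1}--\eqref{eq:c3}
with the entropy bound in (T2), we get
$t(U';V'|Q')\le s+(3\gamma+\delta(\gamma))\mathbf 1$. The inclusion in (T2)
then contradicts \eqref{eq:outside}.
\end{IEEEproof}

\medskip
\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}(b)]
Let $Q$ consist of Bob's share of each $\OT^1_L$ and Alice's share of each
$\OT^2_L$. Whatever $L$ is, each copy of $\OT^j_L$ contributes exactly $e_j$
to $(\imath_1,\imath_2,\imath_3)$ with probability one. So
$\imath_j\le nc_j$, and Proposition~\ref{prop:conv} applies with $s=c$.
Since $\RT(U;V)$ is closed, parts (a) and (b) together identify it as the cost
region.
\end{IEEEproof}

\medskip
\begin{IEEEproof}[Proof of Theorem~\ref{thm:strong}]
The regions are upward closed, so there is a finite $Q$ with
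$t(X;Y|Q)/r\notin\RT(U;V)$. Choose $\eta>0$ such that
$s=t(X;Y|Q)/r+\eta\mathbf 1$ is also outside $\RT(U;V)$. Apply
Proposition~\ref{prop:conv} to $n'$ independent copies of $(X,Y,Q)$. Each
$\imath_j$ is a sum of at most $n/r$ bounded independent terms, and its mean
is at most $n(s_j-\eta)$. By Hoeffding's inequality,
$\Pr[\imath_j>ns_j]=2^{-\Omega(n)}$.
\end{IEEEproof}

\section{Conclusion}

We have shown that the region of tension gives the exact cost of a correlation
in three kinds of oblivious transfer. This cost is the same for every error
below $1/3$, and the tension bound holds throughout that range for all set
ups.

Our results leave three things unsettled. First, tightness is proved in the
limit of large $L$, and we have not determined the rate at a fixed $L$.
Second, when $t_3>0$ the protocol needs a positive rate of string OTs in each
direction, although this rate can be arbitrarily small where $t_i=0$. This
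does not affect the cost region, but it leaves Corollary~\ref{cor:tight} open
when $m_3>0$ and $m_1m_2=0$. Third, Theorem~\ref{thm:strong} concerns the
tension bound. We do not know whether, for an arbitrary set up, the optimal
asymptotic rate itself is the same for all errors in $(0,1/3)$.

\appendices

\section{Details Omitted from Section~\ref{sec:ach}}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:mask}]
Write $I=I(R;W)$ and $N'=Nh$. Choose $\gamma\in(0,1)$ with
$\gamma+(I+2\gamma)/(1-\gamma)<\rho$. We take $G=[G'\,|\,G'']$.

Gallager~\cite[Chapter 2]{Gallager63} showed that for every $k>3$, and all
large lengths $b$ divisible by $k$, there is a binary code defined by $3b/k$
parity checks of weight $k$ whose minimum distance is at least a positive
constant, depending on $k$, times $b$. Take $k>3h/\gamma$, shorten such a code
by fewer than $k$ positions to length $N'$, and use its checks as the columns
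of $G'$. For large $N$, the matrix $G'$ has at most $\gamma N$ columns. There
is a constant $\beta\in(0,\frac12)$ such that every nonzero $\xi$ with
$\xi^{\sf T}G'=0$ has weight at least $\beta N'$.

Choose an odd $d\ge k$ with $(1+(1-2\beta)^d)/2\le2^{-(1-\gamma)}$. Let $G''$
have $\lceil N(I+2\gamma)/(1-\gamma)\rceil$ independent columns, each the sum
of $d$ independent uniformly chosen unit vectors. A vector of relative weight
$\omega$ is orthogonal to such a column with probability
$(1+(1-2\omega)^d)/2$, which decreases in $\omega$. Hence
\begin{equation}\label{eq:dual}
\Pr[\xi^{\sf T}G=0]\le2^{-N(I+2\gamma)}\qquad\text{for every }\xi\ne0 .
\end{equation}

For each value $w$ of $W^N$, put $\mu_w(r)=\Pr[R^N=r|W^N=w]$ if this is at
most $2^{-N'+N(I+\gamma)}$, and $\mu_w(r)=0$ otherwise. The average discarded
mass $\eta$ is the probability that a sum of $N$ i.i.d.\ information densities
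of mean $I$ exceeds $N(I+\gamma)$. So $\eta=2^{-\Omega(N)}$. Let
$\hat\mu_w(\xi)=\sum_r\mu_w(r)(-1)^{\xi\cdot r}$. By Parseval's identity,
\[
\sum_\xi\hat\mu_w(\xi)^2=2^{N'}\sum_r\mu_w(r)^2\le2^{N(I+\gamma)}.
\]
Let $\nu_w$ be the convolution of $\mu_w$ with the distribution of $Gx$. Its
Fourier coefficient at $\xi$ is $\hat\mu_w(\xi)$ if $\xi^{\sf T}G=0$, and is
zero otherwise. By the Cauchy--Schwarz inequality, Parseval's identity and
\eqref{eq:dual},
\[
\mathbb E_G\big\|\nu_w-\hat\mu_w(0)2^{-N'}\big\|_1^2
\le\sum_{\xi\ne0}\Pr[\xi^{\sf T}G=0]\,\hat\mu_w(\xi)^2\le2^{-N\gamma}.
\]
Averaging over $w$, the expected value of the distance in the lemma is at most
$\eta+2^{-N\gamma/2}$. Some $G$ attains this bound.
\end{IEEEproof}

\medskip
\begin{IEEEproof}[Proof of Lemma~\ref{lem:lookup}]
Alice draws independent uniform strings of length $2^hw$: an offset $\Gamma_i$
for each row $i$, and a pad $P_{ij}$ for each entry with $G_{ij}=1$. In the
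$j$th transfer Bob uses the choice bit $x_j$ to receive the strings
$P_{ij}\oplus x_j\Gamma_i$, for all $i$ with $G_{ij}=1$. These occupy at most
$L$ bits. Define the keys
\[
\mathsf k_{i,0}=\bigoplus_{j:\,G_{ij}=1}P_{ij},\qquad
\mathsf k_{i,1}=\mathsf k_{i,0}\oplus\Gamma_i .
\]
Bob can compute $\mathsf k_{i,(Gx)_i}$ for each $i$. What he has received is
uniform and independent of the offsets. Given it, the remaining keys are
therefore independent and uniform.

Cut each key into pieces $\mathsf k_{i,b}[y]$ of length $w$, indexed by
$y\in\F_2^h$. For each group, with table $f$, and each $y$, Alice sends
\[
f(y)\oplus\bigoplus_i\mathsf k_{i,y_i}[y],
\]
where $i$ runs over the rows of the group and indexes the coordinates of $y$.
Bob decrypts the entry at his own index. Every other ciphertext is masked by a
piece of an unknown key which is used nowhere else, so these ciphertexts are
independent and uniform. Hence Bob's view can be simulated exactly from his
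input and output. Alice receives nothing.
\end{IEEEproof}

\medskip
\begin{IEEEproof}[Proof of Lemma~\ref{lem:coins}]
We first obtain three copies of a balanced bit from two other balanced bits.
Regard bits as signs, so that a balanced bit has mean
$\mu\in[-\frac12,\frac12]$. Write $\mu=\mu_0+y/16$, where $\mu_0$ is a multiple
of $1/16$ and $|\mu_0|,|y|\le\frac12$. Expand the p.m.f.\ of three independent
copies as a polynomial in $y$:
\[
\frac18\prod_{i=1}^3\Big(1+\mu_0s_i+\frac{ys_i}{16}\Big)
=\sum_{j=0}^3y^jP_j(s),\qquad s\in\{\pm1\}^3 .
\]
The left side sums to 1 over $s$ for every real $y$. So $P_0$ sums to 1, and
$P_1,P_2,P_3$ each sum to 0. Since $1+\mu_0s_i\ge\frac12$,
\[
\sum_{j=1}^3|P_j(s)|\le\big((9/8)^3-1\big)P_0(s)\le P_0(s).
\]
Thus, for all signs $\omega_1,\omega_2$, the function
\[
P_0+\omega_1P_1+\omega_2P_2+\omega_1\omega_2P_3
\]
is a p.m.f. Its values are multiples of $2^{-15}$. It can therefore be sampled
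from $\omega_1,\omega_2$ and 15 uniform bits, by a circuit whose size is at
most an absolute constant $C_0$. Let $\omega_1,\omega_2$ be independent with
means $y$ and $y^2$. Both are balanced, and the output has exactly the required
distribution.

Applying this $3^{\ell-1}$ times in parallel reduces the generation of $3^\ell$
copies of one balanced bit to that of $3^{\ell-1}$ copies of each of two
balanced bits. By induction, $3^\ell$ copies are computed exactly from
$2^\ell$ independent balanced bits and uniform bits, by a circuit of size at
most $C_0(3^\ell-2^\ell)$.

For (a), note that every finite random variable is a function of finitely many
independent biased bits. Up to complementation, each nonconstant bit is the AND
of some uniform bits and one bit that equals 1 with a probability in
$(\frac14,\frac12]$. Apply the construction to each of these balanced bits.

For (b), take the least $\ell$ with $3^\ell\ge N$, so that
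$2^\ell\le2N^{0.631}$. Approximate each of the $2^\ell$ balanced inputs by
comparing $\lceil N^{0.35}\rceil$ uniform bits with a constant. This adds
$o(N)$ gates. The error is at most $2N^{0.631}2^{-N^{0.35}}$, which is below
$2^{-N^{0.34}}$ for large $N$.
\end{IEEEproof}

\medskip
\begin{IEEEproof}[Proof of Lemma~\ref{lem:flat}]
Let $(U^k,Q^k,V^k)$ be i.i.d., with joint type $\tau$. Call $\tau$ typical if
it is within $k^{-1/3}$ of $p$ in total variation. This has probability
$1-o(1)$. Put $Q_k=(Q^k,\tau)$ if $\tau$ is typical, and
$Q_k=(Q^k,\tau,U^k,V^k)$ otherwise. Then
\[
H(Q_k|Q^k)\le O(\log k)
 +\Pr[\tau\text{ is not typical}]\cdot k\log(|\mathcal U||\mathcal V|)=o(k).
\]
Since $I(V^k;Q_k|U^k)\le I(V^k;Q^k|U^k)+H(Q_k|Q^k)$, the first inequality
follows, and so does the second by symmetry.

If $\tau$ is not typical, $Q_k$ determines $(U^k,V^k)$, and the ratio defining
$K$ equals 1. Suppose that $\tau$ is typical, and condition on $(Q^k,\tau)$.
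The pair $(U^k,V^k)$ is uniform on a conditional type class of size at least
$2^{kH_\tau(U,V|Q)-O(\log k)}$. By invariance under the permutations fixing
$Q^k$, its two marginals are uniform on conditional type classes, of sizes at
most $2^{kH_\tau(U|Q)}$ and $2^{kH_\tau(V|Q)}$; see~\cite{CK81} for these
estimates. So the logarithm of the ratio is at most
$kI_\tau(U;V|Q)+O(\log k)$. By continuity this is $kI(U;V|Q)+o(k)$, uniformly
over typical $\tau$.
\end{IEEEproof}

\end{document}
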